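\documentclass[reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{eg}{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\NHilb}{NHilb}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cs}{cs}

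\title{D-critical loci for stably rational Calabi-Yau 3-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Katz and Shi proved that the canonical d-critical structure on the Hilbert scheme of points of a local toric surface is given Zariski locally by the potential $\tr(\bx[\by,\bz])$. We find all smooth quasi-projective Calabi-Yau 3-folds for which this is true after multiplying by an affine space. They are exactly the stably rational ones, with any volume form, so they include every quasi-projective toric Calabi-Yau 3-fold. The same holds for the stack of zero dimensional sheaves. The affine space cannot be omitted in general. We show that it can be omitted for a projective crepant resolution of every Gorenstein toric 3-fold singularity.
\end{abstract}
\maketitle

\section{Introduction}

Motivic Donaldson-Thomas invariants are built in \cite{BJM19} from the critical charts of a d-critical locus, in the sense of Joyce \cite{Joy15}. Moduli spaces of sheaves on a Calabi-Yau 3-fold $X$ acquire such charts from derived symplectic geometry \cite{PTVV13, BBBBJ15, BD21}, but the general theory does not say what the charts are.

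For the Hilbert scheme $\Hilb^n(X)$ and the stack $M^n_X$ of length $n$ sheaves there is a natural candidate: the presentation of $\Hilb^n(\C^3)$ as the critical locus of $W=\tr(\bx[\by,\bz])$ \cite{BBS13}, which we call the standard chart. Katz and Shi \cite{KS} proved that the canonical d-critical structure has a Zariski cover by standard charts when $X=\omega_S$ is the canonical bundle of a smooth projective toric surface. Ricolfi and Savvas \cite{RS} independently treated $X=\C^3$, and showed that for projective $X$ the standard chart is a local model in the analytic topology. Both results use coordinates on $X$ in which the volume form is $dx\wedge dy\wedge dz$. Such coordinates need not exist algebraically, even if $X$ is rational. For example, the invariant volume form of $(\C^*)^3$ is not exact on any nonempty Zariski open set.

In this paper we determine how far the Zariski local description extends if both sides may be multiplied by an affine space, on which the potential does not depend. Our main result, Theorem~\ref{thm:main}, says that the following are equivalent for a smooth quasi-projective Calabi-Yau 3-fold $X$:
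\begin{itemize}
\item for every $n$ there is an $m$ such that $\Hilb^n(X)\times\A^m$ has a Zariski cover by open pieces of the critical chart $(\Hilb^n(\C^3)\times\A^m,\NHilb^n(\C^3)\times\A^m,W,i)$;
\item $X$ is stably rational.
\end{itemize}
The same is true for $M^n_X$. There is no condition on the volume form, and every quasi-projective toric Calabi-Yau 3-fold is included.

The equivalence fails if one requires $m=0$. However, Theorem~\ref{thm:toric} and Corollary~\ref{cor:toric} give the exact conclusion of \cite{KS}, with $m=0$ and with entire standard charts, for a larger class of 3-folds than the local toric surfaces. This class contains a projective crepant resolution of every Gorenstein toric 3-fold singularity, and all toric crepant resolutions with at most one compact divisor. We do not know whether $m=0$ is possible for every quasi-projective toric Calabi-Yau 3-fold.

The proof of the main result uses coordinates on $X$ which depend on the support of the sheaf, and which preserve the volume form only at that support. They define a smooth morphism to $\Sym^n(\C^3)$ with stably rational fibres. We show that this morphism is stably trivial in the Zariski topology, by a local and birational analogue of Asanuma's theorem on affine fibrations \cite{Asa87}. The comparison of moduli of points through a fixed \'etale map is standard, see \cite{BF08, FR}.

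\subsection{Outline of the paper}
Section~\ref{sec:background} collects the results that we quote. Section~\ref{sec:cubic} gives a test for a d-critical structure to be the standard one. Section~\ref{sec:stable} concerns stable triviality of smooth morphisms and does not involve moduli spaces. The main theorem is proved in Section~\ref{sec:main}, and the results with $m=0$ in Section~\ref{sec:toric}.

\subsection{Notation}
We work over $\C$. A Calabi-Yau 3-fold is a smooth connected quasi-projective 3-fold $X$ with a nowhere vanishing 3-form $\Omega$. It is stably rational if $X\times\A^d$ is rational for some $d$. On $\C^3$ we put $\vol=dx\wedge dy\wedge dz$. We write $X^{(n)}$ for the symmetric product, $|t|\subset X$ for the support of $t\in X^{(n)}$, and $\Sigma=(\C^3)^{(n)}$. Open sets are Zariski open.

\section{Background}\label{sec:background}

\subsection{Background on d-critical locus structures}
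Joyce \cite[Theorem 2.1]{Joy15} attaches to a scheme $Y$ a sheaf $\cS^0_Y$ of vector spaces. If $Y$ is closed in a smooth scheme $U$, with ideal $I$, its local sections are the classes $f+I^2\in\cO_U/I^2$ such that $df\in I\Omega^1_U$ and $f|_{Y_{red}}=0$. Sections can be pulled back along any morphism, by extending it locally to smooth ambient schemes \cite[Proposition 2.3]{Joy15}.

A section $s$ is a d-critical structure if $Y$ is covered by critical charts $(R,U,f,i)$. This means that $R\subset Y$ is open, $i$ identifies $R$ with the critical scheme of the function $f$ on the smooth scheme $U$, and $s|_R=f+(df)^2$. Smooth pullback preserves d-critical structures \cite[Proposition 2.8]{Joy15}. These notions extend to Artin stacks by smooth descent. Sections on $[Y/G]$ are $G$-invariant sections on $Y$ \cite[Example 2.55]{Joy15}.

\begin{thm}\label{thm:canonical}
Let $(X,\Omega)$ be a Calabi-Yau 3-fold, and $\mathcal{M}^n_X$ the derived stack of length $n$ sheaves.

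(a) {\rm(\cite[Propositions 3.3, 5.3 and Theorem 5.5]{BD21})} There is a $-1$-shifted symplectic form $\omega$ on $\mathcal{M}^n_X$. At a sheaf $F$ we have $\mathbb{T}[-1]\simeq R\Hom(F,F)$ as Lie algebras, and $\omega$ induces the Serre pairing.

(b) {\rm(\cite[Theorems 2.10 and 3.18]{BBBBJ15})} The truncation $M^n_X$ has a d-critical structure $s_X$ with the following description near any $F$. There is a smooth morphism to $\mathcal{M}^n_X$ from an affine derived scheme, inducing isomorphisms on $H^0(\mathbb{T})$ and $H^1(\mathbb{T})$ at a point over $F$. Its algebra has \'etale coordinates $x_i$ in degree $0$, generators $y_i$ in degree $-1$ with $dy_i=\partial H/\partial x_i$, and further generators in degree $-2$. The function $H$ vanishes to order at least three at the point. The form $\omega$ pulls back to $\sum d_{dR}y_i\,d_{dR}x_i$, and $s_X$ pulls back to $H+(dH)^2$.
\end{thm}

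The scheme $\Hilb^n(X)$ is the open set of cyclic vectors in the vector bundle on $M^n_X$ with fibres $H^0(F)$. As in \cite{KS, RS}, its canonical d-critical structure is the pullback of $s_X$.

\subsection{Background on zero dimensional sheaves}
For affine $X$ we have $M^n_X=[\Rep_n(X)/GL_n]$, where $\Rep_n(X)$ is the scheme of algebra homomorphisms $\cO(X)\to\End(\C^n)$. The norm $a^{\otimes n}\mapsto\det(a|_{H^0(F)})$ defines the cycle morphism $M^n_X\to X^{(n)}$, written $F\mapsto[F]$. These morphisms glue for quasi-projective $X$, see \cite{FR}.

\begin{eg}[The standard chart \cite{BBS13}]\label{eg:standard}
Let $\bx,\by,\bz$ be generic $n\times n$ matrices and $W=\tr(\bx[\by,\bz])$. Then $\Rep_n(\C^3)=\Crit(W)\subset\mathfrak{gl}_n^3$, so $W$ defines a d-critical structure $s_W$ on $M^n_{\C^3}$. Let $\NHilb^n(\C^3)$ be the smooth variety of triples of matrices with a cyclic vector, modulo $GL_n$. The pullback of $s_W$ to the Hilbert scheme has the critical chart $(\Hilb^n(\C^3),\NHilb^n(\C^3),W,i)$.
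\end{eg}

Let $I\subset\cO(\mathfrak{gl}_n^3)$ be the ideal of $\Crit(W)$. It is generated by the entries of the commutators.

\begin{thm}\label{thm:invariants}
(a) {\rm(\cite{Pro76})} The equivariant polynomial maps $\mathfrak{gl}_n^3\to\mathfrak{gl}_n$ are spanned over the invariant functions by the words in $\bx,\by,\bz$.

(b) {\rm(\cite{Dom09, Vac07})} Restriction to diagonal matrices is an isomorphism $(\cO(\mathfrak{gl}_n^3)/I)^{GL_n}\simeq\cO(\Sigma)$.
\end{thm}

We give a product $Y\times\A^m$ the d-critical structure pulled back from $Y$.

\begin{defn}
We call $M^n_X$ stably standard if, for some $m$, the d-critical stack $(M^n_X\times\A^m,s_X)$ is covered by open substacks isomorphic to open substacks of $(M^n_{\C^3}\times\A^m,s_W)$. We use the same term for Hilbert schemes.
\end{defn}

Thus $\Hilb^n(X)$ is stably standard exactly when it has the critical charts described in the introduction.

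\section{Cubic terms of d-critical structures}\label{sec:cubic}

This section provides a tool for comparing $s_X$ with $s_W$ under morphisms which do not come from volume preserving maps of 3-folds.

\subsection{The cubic term of $s_X$}
The sections of $\cS^0$ on $\Spec\C[\epsilon]/(\epsilon^2)$ are the multiples of $\epsilon^3$ in $\C[\epsilon]/(\epsilon^4)$. So for $s\in H^0(\cS^0_Y)$ and a tangent vector $\xi$ to $Y$ we can write $\xi^*s=s_3(\xi)\epsilon^3$. We call $s_3$ the cubic term of $s$. On a stack it is computed by lifting $\xi$ to a smooth atlas. Two lifts give the same answer, since they come from one tangent vector on the fibre product of the atlases.

Let $F=\bigoplus_i\cO_{p_i}\otimes V_i$ be a semisimple sheaf, with the $p_i$ distinct. Its Yoneda algebra is $\bigoplus_i\bigwedge^\bullet T_{p_i}X\otimes\End V_i$. Write $\xi\in\Ext^1(F,F)$ as $\sum_{i,k}v_{ik}\otimes\xi_{ik}$, where $v_{i1},v_{i2},v_{i3}$ is a basis of $T_{p_i}X$. For a 3-form $\eta$ put
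\begin{equation}\label{eq:pairing}
\langle\eta,\xi\rangle=\sum_i\eta_{p_i}(v_{i1},v_{i2},v_{i3})\,\tr(\xi_{i1}[\xi_{i2},\xi_{i3}]).
\end{equation}
This is independent of the bases, because the trace is alternating in its three arguments. It is unchanged when scalar matrices are added to the $\xi_{ik}$.

\begin{lem}\label{lem:cubic}
Up to a universal nonzero constant, $(s_X)_3(\xi)=\langle\Omega,\xi\rangle$ at every semisimple sheaf.
\end{lem}

\begin{proof}
In the chart of Theorem~\ref{thm:canonical}(b), $(s_X)_3$ is the cubic Taylor term $H_3$ of $H$. The obstruction $\mathrm{ob}(\xi)\in H^1(\mathbb{T})$ to extending $\xi$ to second order has components $\partial_iH_3(\xi)$. By Euler's identity, $\omega(\xi,\mathrm{ob}(\xi))=\pm3H_3(\xi)$. By Theorem~\ref{thm:canonical}(a), the obstruction is the Yoneda square $\frac12[\xi,\xi]$ and $\omega$ is the Serre pairing. So $H_3(\xi)$ is a fixed multiple of the Serre trace of $\xi^3$. On $\bigwedge^3T_{p_i}X\otimes\End V_i$ the Serre trace is $\Omega_{p_i}\otimes\tr$, up to a fixed sign. Its value on $\xi^3$ is therefore $\pm3\langle\Omega,\xi\rangle$.
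\end{proof}

The constant depends only on conventions, and can be absorbed into $\Omega$. We take it to be $1$.

\subsection{Recognizing the standard potential}
Put $A=\C[x,y,z]$ and $B=\cO(\Sigma)$. For a function $a$ and a cycle $t=p_1+\dots+p_n$, let
\[
\chi_{a,t}(\lambda)=\prod_{i=1}^n(\lambda-a(p_i)).
\]
For $a\in A$ and varying $t$, this is a polynomial $\chi_a\in B[\lambda]$.

\begin{lem}\label{lem:ideal}
Let $n\geq2$, and let $J\subset A\otimes B$ be the radical ideal of $\{(p,t):t\geq2p\}\subset\C^3\times\Sigma$. Then $J\cdot\vol$ is spanned over $B$ by the forms $\chi_a'(a)\,da\wedge db\wedge dc$ with $a,b,c\in A$.
\end{lem}

\begin{proof}
We first show that the elements $\chi'_a(a)$ generate $J$. Let $\mathfrak{m}=(x,y,z)$, and let $e_j(a)$ be the $j$-th elementary symmetric function of the $a(p_i)$. From $A=\C\oplus\mathfrak{m}$ we get $B=\bigoplus_{j\leq n}\Sym^j\mathfrak{m}$, where the $j$-th summand is spanned by the $e_j(a)$ with $a\in\mathfrak{m}$. Putting two of the points at the origin is the projection to the summands with $j\leq n-2$. Since
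\[
n\,e_n(a)=e_1(a)e_{n-1}(a)-\tfrac{d}{d\lambda}e_{n-1}(a+\lambda a^2)\big|_{\lambda=0},
\]
the kernel of this projection is generated as an ideal by the $e_{n-1}(a)$, $a\in\mathfrak{m}$. Translating by $p$, we see that $J$ is generated by the functions $e_{n-1}(a(p_1-p),\dots,a(p_n-p))$. Each is a value of the polynomial map
\[
b\longmapsto e_{n-1}\big(b(p_1)-b(p),\dots,b(p_n)-b(p)\big)=(-1)^{n-1}\chi_b'(b)
\]
at the polynomial $b=a(\,\cdot-p)$, whose coefficients depend on $p$. By polarization it lies in the ideal generated by the values at $b\in A$. These values clearly lie in $J$.

Let $L$ be the $B$-span in the statement. It is stable under dilations, hence graded. It remains to show that $\chi_a'(a)\eta\in L$ for all $a\in A$ and $\eta\in\Omega^3_A$. Suppose that $da(0)\neq0$. Complete $a$ to a system of formal coordinates at the origin and integrate with respect to the second one. This writes $\eta=da\wedge db\wedge dc$ with power series $b,c$. Truncating $b,c$ shows that $\chi'_a(a)\eta$ agrees with an element of $L$ up to any given degree, so it lies in $L$. For arbitrary $a$, apply this to $a+\lambda x$. The resulting form is polynomial in $\lambda$ and lies in $L$ for all but at most one $\lambda$, hence for all $\lambda$.
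\end{proof}

\begin{prop}\label{prop:recognize}
Let $T\subset\Sigma\times\A^m$ be open, and let $s$ be a section of $\cS^0$ on $M^n_{\C^3}\times_\Sigma T$. Suppose that $s_3(\xi)=\langle\vol,\xi\rangle$ for all $\xi\in\Ext^1(F,F)$, at every point $(F,u)$ with $F$ semisimple. Then $s=s_W$.
\end{prop}

\begin{proof}
We may assume that $T$ is a principal open set. The image of $s$ in the structure sheaf is invariant and nilpotent, so it is zero by Theorem~\ref{thm:invariants}(b). Hence $s\in N\otimes_B\cO(T)$, where $N=(I/I^2)^{GL_n}$. For $n=1$ this module is zero, so let $n\geq2$.

For $a\in A$ choose a lift $\tilde a$ to a noncommutative polynomial in $\bx,\by,\bz$. Define a $B$-linear map $\tau:\Omega^2_A\otimes B\to N$ by $\tau(a\,dy\wedge dz)=\tr(\tilde a[\by,\bz])$ and its cyclic permutations. It does not depend on the lifts. It is surjective by Theorem~\ref{thm:invariants}(a) and the reductivity of $GL_n$. Expanding commutators by the Leibniz rule gives
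\[
\tau(a\,db\wedge dc)=\tr(\tilde a[\tilde b,\tilde c])\quad\text{in }I/I^2.
\]
Taking $a=1$ shows that $\tau$ kills closed forms. So there is a surjection $\cs:\Omega^3_A\otimes B\to N$ with $\cs(d\beta)=\tau(\beta)$, where $d$ is $B$-linear. Note that $s_W=\cs(\vol)$.

By Theorem~\ref{thm:invariants}(b), $\chi_a$ is the characteristic polynomial of $\tilde a$ modulo $I$. The Cayley-Hamilton theorem gives $\tau(\chi_a(a)\,db\wedge dc)=0$. Thus $\cs$ kills $\chi'_a(a)\,da\wedge db\wedge dc$, and by Lemma~\ref{lem:ideal} it kills $J\cdot\vol$.

Next we compute cubic terms. A tangent vector $\xi$ at a semisimple sheaf extends to the line $\bx=\bigoplus_i(x(p_i)+\epsilon\xi_{i1})$, and similarly for $\by,\bz$. On this line
\[
\tr(\tilde a[\by,\bz])\equiv\epsilon^3\sum_i\partial_xa(p_i)\tr(\xi_{i1}[\xi_{i2},\xi_{i3}])\pmod{\epsilon^4}.
\]
So for $\eta\in\Omega^3_A\otimes\cO(T)$, the cubic term of $\cs(\eta)$ at $(F,u)$ is $\langle\eta_{[F],u},\xi\rangle$.

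Write $s-s_W=\cs(\eta)$. By hypothesis $\langle\eta_{[F],u},\xi\rangle=0$ for all $\xi$. The trace in \eqref{eq:pairing} is not identically zero when $\dim V_i\geq2$. Therefore $\eta_{t,u}$ vanishes at $p$ whenever $t\geq2p$. Since $J$ remains radical over $T$, the form $\eta$ lies in the extension of $J\cdot\vol$ to $T$, and $\cs(\eta)=0$.
\end{proof}

\section{Stable triviality of smooth morphisms}\label{sec:stable}

\subsection{Extending coordinates across a divisor}

\begin{defn}
Let $T\to S$ be a smooth morphism of affine noetherian schemes, of relative dimension $k$.

(a) It is stably trivial at a finite set $P\subset T$ if, for some $m$, an open neighbourhood of $P\times0$ in $T\times\A^m$ is $S$-isomorphic to an open subscheme of $\A^{k+m}_S$.

(b) It has moving coordinates if there are integers $j,l\geq 0$, a morphism $\kappa:T\to\A^l$, an open neighbourhood $V\subset T\times\A^j\times\A^l$ of $\{(x,0,\kappa(x)):x\in T\}$, and an open immersion over $S$ of the form
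\[
V\to\A^{k+j}_S\times\A^l,\qquad(x,u,w)\mapsto(g(x,u,w),w).
\]
\end{defn}

Moving coordinates are inherited by affine open subsets of $T\times\A^m$, and $j,l$ can always be increased.

\begin{lem}\label{lem:key}
Let $T\to S$ be as above, $\pi:T\to\A^k_S$ an \'etale $S$-morphism, and $P\subset T$ a finite set of closed points. Let $R\subset R_1$ be the semilocal rings of $\A^k_S$ at $\pi(P)$ and of $T$ at $P$. Let $f\in\cO(\A^k_S)$ be a nonzerodivisor vanishing on $\pi(P)$. Suppose that $R_1=R+fR_1$ and that $T[1/f]\to S$ has moving coordinates. Then $T\to S$ is stably trivial at $P$.
\end{lem}

\begin{proof}
Iterating the hypothesis gives $R_1=R+f^MR_1$ for all $M$. So an element of $f^{-e}R_1$ can be approximated modulo any power of $f$ by an element of $f^{-e}R$. We write $\partial$, or a subscript $x$, for derivatives in the \'etale coordinates $\pi$.

Let $g,\kappa,V$ be moving coordinates on $T[1/f]$. We may take $V=\{\delta\neq0\}$, where $\delta\in\cO(T)[1/f][u,w]$ and $\delta(x,0,\kappa(x))=1$. Choose $\kappa_0\in R[1/f]^l$ so close to $\kappa$ that $\delta(x,0,\kappa_0)\in1+fR_1$. This element is a unit. So $g$ and its derivatives can be evaluated at $(x,0,\kappa_0)$, and we call the results $g_0,g_x,g_u,g_w$. They have entries in $R_1[1/f]$. Since $(g,w)$ is an open immersion, the square matrix $D=(-g_x,\ g_u)$ is invertible over $R_1[1/f]$. Choose a matrix $C$ over $R[1/f]$ such that $CD-1$ has entries in $fR_1$.

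Give $T\times\A^k\times\A^j$ the coordinates $(x,y,u)$, and let $R_2$ be its semilocal ring at $P\times0$. For a large integer $N$ put
\[
\pi'=\pi+f^Ny,
\]
and choose $\gamma\in R[1/f]^{k+j}$ with $\gamma\equiv g_0$ modulo $f^{2N}R_1$, with pole order bounded independently of $N$. We write $r^\sharp=r\circ\pi'$ for $r\in R$. Since $f^\sharp\in f(1+f^{N-1}R_2)$, this notation extends to $R[1/f]$. Below, $O(f^a)$ denotes an element of $f^aR_2$, and $e$ denotes various integers independent of $N$.

By Taylor's formula, $r^\sharp=r+f^N(\partial r)y+O(f^{2N-e})$ for $r\in R[1/f]$ of bounded pole order. In particular $\delta(x,f^Nu,\kappa_0^\sharp)$ is a unit of $R_2$ for large $N$, so we can form $G=g(x,f^Nu,\kappa_0^\sharp)$. Using $\partial g_0=g_x+g_w\,\partial\kappa_0$, we get
\begin{align*}
G&=g_0+f^N\big(g_uu+g_w(\partial\kappa_0)y\big)+O(f^{2N-e}),\\
\gamma^\sharp&=g_0+f^N\big(g_xy+g_w(\partial\kappa_0)y\big)+O(f^{2N-e}).
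\end{align*}
Hence $G-\gamma^\sharp=f^ND\binom{y}{u}+O(f^{2N-e})$. For large $N$ it follows that
\[
\zeta=(f^\sharp)^{-N}C^\sharp\,(G-\gamma^\sharp)
\]
has entries in $R_2$ and satisfies $\zeta\equiv(y,u)$ modulo $f$. Moreover $C^\sharp$ is invertible over $R_2[1/f]$.

Consider $\psi=(\pi',\zeta):U\to\A^{2k+j}_S$ on a small affine neighbourhood $U$ of $P\times0$. At $P\times0$ its Jacobian matrix is block triangular with identity blocks on the diagonal. So we may assume that $\psi$ is \'etale, and that all the invertibility statements above hold on $U$ or $U[1/f]$ respectively.

On $U[1/f]$, the morphism $\psi$ is a monomorphism. Indeed, $\pi'$ determines $f^\sharp,C^\sharp,\gamma^\sharp$ and $\kappa_0^\sharp$, and then $\zeta$ determines $G$. The pair $(G,\kappa_0^\sharp)$ determines $(x,f^Nu)$, because $(g,w)$ is an open immersion. From $x$, $f^Nu$ and $\pi'$ we recover $u$ and $y$.

Since $f$ and $f^\sharp$ differ by a unit, the complement of the diagonal in $U\times_{\psi}U$ therefore lies over $\{f=0\}$. This complement is flat over $U$ and $f$ is a nonzerodivisor, so it is empty. Thus $\psi$ is an \'etale monomorphism, that is, an open immersion.
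\end{proof}

\subsection{Two applications}
The first application concerns a single variety. A related statement for retract rational varieties is due to Banecki \cite{Ban}. The projection in the proof is the one from Gabber's presentation lemma \cite[Section 3]{CHK97}.

\begin{prop}\label{prop:absolute}
Let $T$ be a smooth stably rational affine variety. Then $T\to\Spec\C$ is stably trivial at every finite set $P$ of closed points.
\end{prop}

\begin{proof}
After multiplying by an affine space, $T$ is rational, of dimension $k\geq 2$. Choose a reduced divisor $Z\supset P$ such that $T\setminus Z$ is isomorphic to an open subset of $\A^k$. Embed $T$ in an affine space. A general linear projection $\pi:T\to\A^k$ is finite, and \'etale at $P$. It also satisfies $Z\cap\pi^{-1}\pi(p)=\{p\}$ for $p\in P$, because the directions from $p$ to $Z$ form a set of dimension at most $k-1$.

Let $f$ be a reduced equation of $\pi(Z)$, and let $I_Z\subset R_1$ be the ideal of $Z$. Then $R\to R_1/I_Z$ is finite, and it is surjective by Nakayama's lemma. Its kernel is $fR$. The rings $R$ and $R_1$ have the same completion, so $I_Z=fR_1$. Hence $R_1=R+fR_1$. Since $T[1/f]\subset T\setminus Z$, it has moving coordinates with $j=l=0$. Shrink $T$ so that $\pi$ is \'etale, and apply Lemma~\ref{lem:key}.
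\end{proof}

\begin{thm}\label{thm:patch}
Let $T\to S$ be a smooth morphism of constant relative dimension between affine schemes of finite type over $\C$. Suppose that for every point $\sigma\in S$, closed or not, the fibre $T_\sigma\to\Spec\C(\sigma)$ has moving coordinates. Then $T\to S$ is stably trivial at every closed point $o\in T$.
\end{thm}

\begin{proof}
Let $\sigma_0$ be the image of $o$. We prove the assertion for $T_Z\to Z$, where $Z\subset S$ is a closed subscheme containing $\sigma_0$, by noetherian induction on $Z$.

We use the following observation. Suppose that $\sigma_0\in Z_1\subset Z$, that $Z_1$ is closed with ideal $\mathfrak{a}$, and that $T_{Z_1}$ is stably trivial at $o$. Lift the trivializing coordinates to a morphism $\pi:T'\to\A^{k+m}_Z$, where $T'$ is an affine neighbourhood of $(o,0)$ in $T_Z\times\A^m$. It is \'etale at $(o,0)$, as this can be checked on the fibre over $\sigma_0$. Shrink $T'$ so that $\pi$ is \'etale. The local rings satisfy $R_1=R+\mathfrak{a}R_1$, and hence $R_1=R+\mathfrak{a}^MR_1$ for all $M$. If $\mathfrak{a}$ is nilpotent, then $R_1=R$ and $T_Z$ is stably trivial at $o$.

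So we may assume that $Z$ is reduced. We may also assume that all its components contain $\sigma_0$. If $Z=\{\sigma_0\}$, set $w=\kappa(o)$ in the moving coordinates of the fibre. Otherwise, the moving coordinates over the generic points of $Z$ spread out over a dense open subset of $Z$. So there is a nonzerodivisor $f\in\cO(Z)$, which we can take to vanish at $\sigma_0$, such that $T_Z[1/f]\to Z$ has moving coordinates. By induction the assertion holds for $Z_1=\{f=0\}$. The observation gives $\pi$ with $R_1=R+fR_1$, and Lemma~\ref{lem:key} applies to $T'$.
\end{proof}

\section{D-critical locus structure on $\Hilb^n(X)$}\label{sec:main}

Fix a Calabi-Yau 3-fold $(X,\Omega)$ and a closed point $c\in X^{(n)}$. Choose an affine neighbourhood $X_0$ of $|c|$ with \'etale coordinates $x,y,z$, such that $y$ is injective on $|c|$. If $X$ is stably rational, Proposition~\ref{prop:absolute} allows us to assume also that there is an open immersion
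\begin{equation}\label{eq:beta}
\beta:Y\to\A^{3+d},\qquad\text{where $Y$ is open in $X_0\times\A^d$ and contains $X_0\times0$.}
\end{equation}

\subsection{Coordinates which depend on the cycle}
Write $\Omega=h\,dx\wedge dy\wedge dz$. The reduced incidence scheme $\mathcal{Z}=\{(p,t):p\in|t|\}$ is finite over $X_0^{(n)}$, and $(x,y,z)$ embeds its fibre over $c$ in $\C^3$. By Nakayama's lemma, $\mathcal{Z}|_{T_0}\to\C^3\times T_0$ is a closed immersion for some affine neighbourhood $T_0$ of $c$. So $h$ agrees on $\mathcal{Z}|_{T_0}$ with a polynomial in $\cO(T_0)[x,y,z]$. Let $H$ be an antiderivative of this polynomial with respect to $x$. Then
\begin{equation}\label{eq:H}
dH_t\wedge dy\wedge dz=\Omega\quad\text{at every point of }|t|,\text{ for all }t\in T_0.
\end{equation}
We now add parameters which move the images of these points without affecting \eqref{eq:H}.

\begin{lem}\label{lem:interpolate}
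There are finitely many functions $q_\alpha$ on $X_0\times X_0^{(n)}$ such that, for every geometric point $t$ of $X_0^{(n)}$, the functions $q_\alpha(\cdot,t)$ have zero differential at each point of $|t|$, and their restrictions span the functions on the finite set $|t|$.
\end{lem}

\begin{proof}
Let $a_1,\dots,a_M$ generate $\cO(X_0)$. Any set of at most $n$ geometric points is separated by one of the functions $a=\sum_i\nu^ia_i$, $\nu=1,\dots,Mn^2$. Take the $q_\alpha$ to be the constant $1$ and the functions
\[
(p,t)\longmapsto\int_0^{a(p)}\lambda^j\chi_{a,t}(\lambda)\,d\lambda,\qquad0\leq j<n,
\]
for these $a$. Their differentials along $X_0$ are $a^j\chi_{a,t}(a)\,da$, which vanish on $|t|$.

Let $t=\sum n_ip_i$, with the $p_i$ distinct and separated by $a$. Given constants $b_i$, Hermite interpolation provides a polynomial $Q$ of degree less than $2n$ with $Q\equiv b_i$ modulo $(\lambda-a(p_i))^{n_i+1}$. Then $\chi_{a,t}$ divides $Q'$. So $Q(a)$ is a linear combination of the $q_\alpha(\cdot,t)$, and it takes the value $b_i$ at $p_i$.
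\end{proof}

Let $\Theta$ be the vector space of tuples $\theta=(\theta_\alpha)$ with $\theta_\alpha\in\C^3$. For $(t,\theta)\in T_0\times\Theta$ define
\[
\phi_{t,\theta}=(H_t,y,z)+\sum_\alpha q_\alpha(\cdot,t)\,\theta_\alpha\ :\ X_0\to\C^3.
\]
By \eqref{eq:H} and Lemma~\ref{lem:interpolate},
\begin{equation}\label{eq:volume}
\phi_{t,\theta}^*\vol=\Omega\quad\text{at every point of }|t|.
\end{equation}
In particular $\phi_{t,\theta}$ is \'etale at $|t|$. The map $\phi_{c,0}$ is injective on $|c|$ by the choice of $y$. Applying Nakayama's lemma to $\mathcal{Z}$ again, we find an affine neighbourhood $T\subset T_0\times\Theta$ of $(c,0)$ on which $\phi_{t,\theta}$ is injective on $|t|$. Define
\[
\varphi:T\to\Sigma,\qquad\varphi(t,\theta)=(\phi_{t,\theta})_*t.
\]

\begin{lem}\label{lem:cartesian}
The morphism $\varphi$ is smooth at $(c,0)$. Pushforward along $\phi_{t,\theta}$ gives isomorphisms
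\[
M^n_X\times_{X^{(n)}}T\simeq M^n_{\C^3}\times_\Sigma T,\qquad\Hilb^n(X)\times_{X^{(n)}}T\simeq\Hilb^n(\C^3)\times_\Sigma T.
\]
\end{lem}

\begin{proof}
The morphism $\varphi$ is the quotient by the symmetric group of
\[
\tilde\varphi(p_1,\dots,p_n,\theta)=(\phi_{t,\theta}(p_1),\dots,\phi_{t,\theta}(p_n)),\qquad t=p_1+\dots+p_n.
\]
Let $\tilde c\in X_0^n$ lie over $c$, with stabilizer $\Gamma$. The point $\tilde\varphi(\tilde c,0)$ has the same stabilizer. Split the tangent spaces of source and target into their $\Gamma$-invariant parts and the complementary subrepresentations. The differentials of symmetric functions vanish on the complement. So there $d\tilde\varphi$ is the restriction of $\bigoplus_id\phi_{c,0}|_{p_i}$, and it maps one complement isomorphically to the other. By Lemma~\ref{lem:interpolate}, $\Theta$ surjects onto the invariant part of the target.

Hence $\tilde\varphi$ is smooth at $(\tilde c,0)$, and $\Gamma$ acts trivially on the kernel of its differential. The complete local ring of the source is thus a power series ring over that of the target in $\Gamma$-invariant variables. Taking invariants shows that $\varphi$ is smooth at $(c,0)$.

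Pushforward does not change the vector space $H^0(F)$, and it commutes with taking cycles. So it defines an equivariant morphism
\[
\Rep_n(X_0)\times_{X_0^{(n)}}T\to\Rep_n(\C^3)\times_\Sigma T.
\]
Fix a point $(t,\theta)$ of $T$ with values in a finite dimensional local $\C$-algebra $\Lambda$. Then $\phi_{t,\theta}$ identifies the formal completion of $X_0\times\Spec\Lambda$ along $|t|$ with that of $\C^3\times\Spec\Lambda$ along its image. Families of sheaves with this support, their cycles and their cyclic vectors depend only on the completion. So our morphism is bijective on $\Lambda$-points for every $\Lambda$. It is therefore \'etale and bijective, hence an isomorphism, and it preserves the open sets of cyclic vectors.
\end{proof}

We shrink $T$ to an affine neighbourhood of $(c,0)$ on which $\varphi$ is smooth. Its relative dimension is $\dim\Theta$.

\subsection{The fibres of $\varphi$}

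\begin{lem}\label{lem:fibres}
If $X$ is stably rational, the fibre of $\varphi$ over every point $\sigma\in\Sigma$ has moving coordinates.
\end{lem}

\begin{proof}
Let $K=\C(\sigma)$. The point $\sigma$ is a cycle on $\A^3_K$. Its reduced support $Z$ is finite \'etale over $K$, say of degree $r$. The scheme $\Hom_K(Z,X_{0,K})$ is a twisted form of $X_0^r$, so it is smooth and irreducible. Let $U$ be its open subset of embeddings $\iota$ for which the cycle $t(\iota)=\iota_*\sigma$ lies in $T_0$. Define
\[
E=\{(\iota,\theta)\in U\times\Theta:\ \phi_{t(\iota),\theta}\circ\iota\text{ is the inclusion }Z\subset\A^3_K\}.
\]
The defining condition has the form $L(\iota)\theta=v(\iota)$, with values in the vector space $\Hom_K(Z,\A^3_K)=K^{3r}$. By Lemma~\ref{lem:interpolate}, the linear map $L(\iota)$ is surjective at every point of $U$. So $E$ is an affine bundle over $U$.

Let $E^\circ\subset E$ be the open set where $(t(\iota),\theta)\in T$. As $E^\circ$ is reduced, it maps to the fibre $T_\sigma$. This map is bijective on geometric points, since $\iota$ is recovered as the inverse of $\phi_{t,\theta}$ on $|t|$. Since $T_\sigma$ is smooth and the characteristic is zero, Zariski's main theorem gives $E^\circ\simeq T_\sigma$.

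Composition with the open immersion \eqref{eq:beta} is an open immersion
\[
\beta_*:\Hom_K(Z,Y_K)\to\A_K^{(3+d)r},
\]
whose source is a neighbourhood of $\Hom_K(Z,X_{0,K})\times0$ in $\Hom_K(Z,X_{0,K})\times\A^{dr}$. For $u_1\in\A^{dr}$, $u_2\in\A^{3r}$ and a linear map $w:K^{3r}\to\Theta_K$, put
\[
g\big((\iota,\theta),(u_1,u_2),w\big)=\big(\beta_*(\iota,u_1),\ \theta+wu_2\big).
\]
Where $\beta_*$ is defined and $L(\iota)w$ is invertible, $(g,w)$ is an open immersion. Indeed, from $\theta'=\theta+wu_2$ we recover $u_2=(L(\iota)w)^{-1}(L(\iota)\theta'-v(\iota))$. Finally, $T_\sigma$ is affine, so the surjection $L$ has a right inverse $\kappa$ over $T_\sigma$. Then $g$ and $\kappa$ are moving coordinates.
\end{proof}

We can now prove the main result.

\begin{thm}\label{thm:main}
For a Calabi-Yau 3-fold $(X,\Omega)$ the following are equivalent.
\begin{enumerate}
\item $X$ is stably rational.
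\item $M^n_X$ is stably standard for every $n\geq1$.
\item $M^n_X$ is stably standard for some $n\geq1$.
\item $\Hilb^n(X)$ is stably standard for every $n\geq1$.
\end{enumerate}
In particular, they all hold for every quasi-projective toric Calabi-Yau 3-fold.
\end{thm}

\begin{proof}
Assume (1), and fix $n$ and $c$. By Lemma~\ref{lem:fibres} and Theorem~\ref{thm:patch}, $\varphi$ is stably trivial at $(c,0)$. Combine $\Theta$ and the added affine space into a single $\A^m$. We obtain a neighbourhood $T^+$ of $(c,0)$ in $X^{(n)}\times\A^m$, and an open immersion $T^+\to\Sigma\times\A^m$ whose first component is $\varphi$. By Lemma~\ref{lem:cartesian},
\begin{equation}\label{eq:iso}
M^n_X\times_{X^{(n)}}T^+\simeq M^n_{\C^3}\times_\Sigma T^+.
\end{equation}
The two sides are open in $M^n_X\times\A^m$ and $M^n_{\C^3}\times\A^m$ respectively.

We claim that \eqref{eq:iso} carries $s_X$ to $s_W$. It matches the semisimple sheaves. Consider a tangent vector to the left side at such a sheaf $F$, with component $\xi=(\xi_i)$ in $\bigoplus_iT_{p_i}X\otimes\End V_i$. The corresponding component of its image is
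\[
\xi_i'=(d\phi_{t,\theta}|_{p_i}\otimes1)\,\xi_i+b_i\otimes\mathrm{id}_{V_i},
\]
where $b_i\in\C^3$ is the value at $p_i$ of the first order variation of $\phi_{t,\theta}$ with its parameters. The scalar terms do not contribute to \eqref{eq:pairing}. So \eqref{eq:volume} and Lemma~\ref{lem:cubic} give
\[
\langle\vol,\xi'\rangle=\langle\Omega,\xi\rangle=(s_X)_3(\xi).
\]
The claim now follows from Proposition~\ref{prop:recognize}. By Lemma~\ref{lem:cartesian}, the isomorphism \eqref{eq:iso} lifts to the Hilbert schemes, where it preserves the pulled back d-critical structures.

As $c$ varies, finitely many of the open sets $\{t:(t,0)\in T^+\}$ cover $X^{(n)}$. After adding variables, they have the same $m$. The translates of these $T^+$ in the direction of $\A^m$ cover $X^{(n)}\times\A^m$. This proves (2) and (4).

Clearly (2) implies (3), and (4) for $n=1$ implies (1). Assume (3). The reduced locus in $M^n_X\times\A^m$ where the stabilizer has dimension $n^2$ is $X\times\A^m\times BGL_n$, parametrizing the sheaves $\cO_p^{\oplus n}$. A chart meeting this locus identifies a nonempty open part of it with an open part of $\C^3\times\A^m\times BGL_n$. Passing to coarse spaces shows that $X\times\A^m$ is rational.
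\end{proof}

\smallskip\noindent
{\bf Remark.} The last paragraph shows that $m=0$ forces $X$ to be rational. There are stably rational 3-folds which are not rational \cite{BCSS85}, and they have smooth affine open subsets with a volume form. So the factor $\A^m$ cannot be removed from Theorem~\ref{thm:main}. Removing it for all rational $X$, even for $n=1$, amounts to the three dimensional case of Gromov's question whether smooth rational varieties are uniformly rational, see \cite{BB14}. We do not address that question.

\section{Entire standard charts on toric Calabi-Yau 3-folds}\label{sec:toric}

Let $\Delta$ be a convex lattice polygon with a unimodular triangulation $\cT$. The cones over $\cT\times\{1\}$ define a toric Calabi-Yau 3-fold $X_\cT$. It is a crepant resolution of the Gorenstein toric singularity defined by $\Delta$, and its compact divisors correspond to the interior lattice points. We call $\cT$ a star if all its triangles contain one interior vertex. In that case $X_\cT=\omega_S$ for a smooth projective toric surface $S$.

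Suppose that $\Delta'\subset\Delta$ are lattice polygons, and that $\Delta$ has exactly one lattice point $v$ outside $\Delta'$. A unimodular triangulation $\cT'$ of $\Delta'$ extends to $\Delta$ by joining $v$ to the boundary edges visible from $v$. The new triangles contain no further lattice points, so they are unimodular. This operation is called placing $v$. It preserves projectivity of the resolution, as one sees by giving $v$ a large height.

\begin{prop}\label{prop:cover}
Let $X$ be one of the following:

(a) $\omega_S$, where $S$ is a smooth projective rational surface;

(b) $X_\cT$, where $\cT$ is obtained from a single triangle or from a star by a sequence of placings.

\noindent
Then every finite subset of $X$ lies in an open subset isomorphic to $\C^3$.
\end{prop}

\begin{proof}
Part (a) is the argument of \cite{KS}, which does not need $S$ to be toric. It suffices to put any finite subset of $S$ in an open $\C^2$. On $\mathbb{P}^2$, remove a general line. On a Hirzebruch surface, remove a general fibre and a general section disjoint from a minimal one. The property passes to the blowup of a point: choose an open $\C^2$ containing the centre and the images of the given points, and remove the strict transform of a general line through the centre.

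For (b), a triangle gives $\C^3$ and a star is covered by (a). Let $\cT$ be obtained from $\cT'$ by placing $v$. Then $X_{\cT'}=X_\cT\setminus D_v$, where $D_v$ is the toric divisor of $v$. By induction it suffices to move any finite set off $D_v$ by an automorphism of $X_\cT$. We use root automorphisms \cite{Dem70, Cox95}.

Recall that $X_\cT$ is a torus quotient of the set of tuples $(x_u)_{u\in\Delta\cap\mathbb{Z}^2}$ whose vanishing coordinates form a possibly empty face of $\cT$. For each triangle $vv'v''$ of $\cT$, let $\mu$ be the integral affine function with $\mu(v)=-1$ and $\mu(v')=\mu(v'')=0$. It is nonnegative on $\Delta'$, so $x^\mu=\prod_{u\neq v}x_u^{\mu(u)}$ is a monomial. It has the same weight as $x_v$. Consider
\begin{equation}\label{eq:root}
x_v\longmapsto x_v+\sum_\mu\lambda_\mu x^\mu,\qquad\lambda_\mu\in\C,
\end{equation}
with the other coordinates fixed.

We check that \eqref{eq:root} preserves the allowed tuples. If some $x^\mu$ is nonzero, the vanishing coordinates other than $x_v$ form a face $\tau$ on which $\mu=0$. We must show that $\tau\cup\{v\}$ is a face, and may assume $\tau\neq\emptyset$. Move a relative interior point of $\tau$ slightly towards $v$. The new point lies in a triangle containing $\tau$, and $\mu$ is negative at some vertex of that triangle. This vertex must be $v$, as required.

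So \eqref{eq:root} defines an automorphism of $X_\cT$. Each point of $D_v$ lies in the affine chart of some triangle $vv'v''$, where the corresponding $x^\mu$ does not vanish. For general $\lambda_\mu$, the images of finitely many given points therefore avoid $D_v$.
\end{proof}

\begin{thm}\label{thm:toric}
Let $X$ be as in Proposition~\ref{prop:cover}. For every $n$, the d-critical stack $(M^n_X,s_X)$ is covered by open substacks isomorphic to $(M^n_{\C^3},s_W)$, and $\Hilb^n(X)$ is covered by critical charts isomorphic to $(\Hilb^n(\C^3),\NHilb^n(\C^3),W,i)$.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:cover}, the substacks $M^n_U$ with $U\simeq\C^3$ open in $X$ cover $M^n_X$. On such a $U$ the form $\Omega$ is a constant multiple of $\vol$, and we rescale a coordinate to make them equal. Then $s_X=s_W$ on $M^n_U$, by Lemma~\ref{lem:cubic} and Proposition~\ref{prop:recognize}. Pulling back gives the statement for the Hilbert scheme.
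\end{proof}

\begin{cor}\label{cor:toric}
The conclusion of Theorem~\ref{thm:toric} holds for at least one projective crepant resolution $X_\cT$ of every Gorenstein toric 3-fold singularity. It holds for every $X_\cT$ with at most one compact divisor.
\end{cor}

\begin{proof}
If $\Delta$ has at least four lattice points, it has a vertex whose removal leaves a noncollinear set. Indeed, if the remaining points are collinear for one vertex, we remove an endpoint of their segment instead. Repeating this leads to a unimodular triangle. Placing the removed points in reverse order gives the required triangulation.

Now suppose that $\Delta$ has at most one interior lattice point, and that $\cT$ is neither a triangle nor a star. Then some interior edge has both ends on the boundary. It cuts off a polygon with no interior lattice points. Choose the edge so that this polygon is as small as possible. It is then a single triangle, since an interior edge of it would cut off a smaller one. So $\cT$ is obtained by a placing from a triangulation of a smaller polygon, and we conclude by induction.
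\end{proof}

\begin{thebibliography}{BBBBJ15}

\bibitem[Asa87]{Asa87} T. Asanuma, \emph{Polynomial fibre rings of algebras over noetherian rings}, Invent. Math. 87 (1987).

\bibitem[Ban]{Ban} J. Banecki, \emph{Retract rational varieties are uniformly retract rational}, preprint, 2024.

\bibitem[BCSS85]{BCSS85} A. Beauville, J.-L. Colliot-Th\'el\`ene, J.-J. Sansuc and P. Swinnerton-Dyer, \emph{Vari\'et\'es stablement rationnelles non rationnelles}, Ann. of Math. 121 (1985).

\bibitem[BBS13]{BBS13} K. Behrend, J. Bryan and B. Szendr\H{o}i, \emph{Motivic degree zero Donaldson-Thomas invariants}, Invent. Math. 192 (2013).

\bibitem[BF08]{BF08} K. Behrend and B. Fantechi, \emph{Symmetric obstruction theories and Hilbert schemes of points on threefolds}, Algebra Number Theory 2 (2008).

\bibitem[BBBBJ15]{BBBBJ15} O. Ben-Bassat, C. Brav, V. Bussi and D. Joyce, \emph{A `Darboux theorem' for shifted symplectic structures on derived Artin stacks, with applications}, Geom. Topol. 19 (2015).

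\bibitem[BB14]{BB14} F. Bogomolov and C. B\"ohning, \emph{On uniformly rational varieties}, Amer. Math. Soc. Transl. Ser. 2, vol. 234, 2014.

\bibitem[BD21]{BD21} C. Brav and T. Dyckerhoff, \emph{Relative Calabi-Yau structures II: shifted Lagrangians in the moduli of objects}, Selecta Math. 27 (2021).

\bibitem[BJM19]{BJM19} V. Bussi, D. Joyce and S. Meinhardt, \emph{On motivic vanishing cycles of critical loci}, J. Algebraic Geom. 28 (2019).

\bibitem[CHK97]{CHK97} J.-L. Colliot-Th\'el\`ene, R. Hoobler and B. Kahn, \emph{The Bloch-Ogus-Gabber theorem}, Fields Inst. Commun. 16 (1997).

\bibitem[Cox95]{Cox95} D. Cox, \emph{The homogeneous coordinate ring of a toric variety}, J. Algebraic Geom. 4 (1995).

\bibitem[Dem70]{Dem70} M. Demazure, \emph{Sous-groupes alg\'ebriques de rang maximum du groupe de Cremona}, Ann. Sci. \'Ecole Norm. Sup. 3 (1970).

\bibitem[Dom09]{Dom09} M. Domokos, \emph{Vector invariants of a class of pseudoreflection groups and multisymmetric syzygies}, J. Lie Theory 19 (2009).

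\bibitem[FR]{FR} B. Fantechi and A. T. Ricolfi, \emph{On the stack of 0-dimensional coherent sheaves: structural aspects}, arXiv:2403.03878.

\bibitem[Joy15]{Joy15} D. Joyce, \emph{A classical model for derived critical loci}, J. Differential Geom. 101 (2015).

\bibitem[KS]{KS} S. Katz and Y. Shi, \emph{D-critical loci for local toric Calabi-Yau 3-folds}, arXiv:2108.13510.

\bibitem[PTVV13]{PTVV13} T. Pantev, B. To\"en, M. Vaqui\'e and G. Vezzosi, \emph{Shifted symplectic structures}, Publ. Math. IH\'ES 117 (2013).

\bibitem[Pro76]{Pro76} C. Procesi, \emph{The invariant theory of $n\times n$ matrices}, Adv. Math. 19 (1976).

\bibitem[RS]{RS} A. T. Ricolfi and M. Savvas, \emph{The d-critical structure on the Quot scheme of points of a Calabi-Yau 3-fold}, arXiv:2106.16133.

\bibitem[Vac07]{Vac07} F. Vaccarino, \emph{Linear representations, symmetric products and the commuting scheme}, J. Algebra 317 (2007).

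\end{thebibliography}

\end{document}
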